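\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{pro}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\cI{\mathcal{I}}
\def\cM{\mathcal{M}}
\def\noi{\noindent}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title{Approximation by partial isometries:\\ a proof by symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Antezana and Chiumiento found a closest partial isometry of given rank to a rectangular matrix in every unitarily invariant norm, and described all the closest ones in the strictly convex case. We give a short, self-contained proof of both results. It rests on a one-line identity: if $X$ is closest to $F$ in a strictly convex norm and $c>0$, the identity shows that every symmetry fixing $F+cX$ fixes $F$ and $X$. In particular, a singular value decomposition of $F+X$ diagonalizes both matrices. No eigenvalue inequality, majorization or differentiation is used.
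\end{abstract}

\section{Introduction}

L\"owdin's orthogonalization \cite{L70} replaces a basis by the orthonormal basis nearest to it. Frank, Paulsen and Tiballi \cite{FPT02} carried this procedure over to linearly dependent families, for which Parseval frames take the place of orthonormal bases. Vectors $x_1,\ldots,x_n\in\C^m$ form a \textit{Parseval frame} for their span if
$$
\sum_{j=1}^n|\langle f,x_j\rangle|^2=\|f\|^2
$$
for every $f$ in that span. In terms of the matrix $X$ with columns $x_j$, this says that $XX^*$ is a projection, that is, $X$ is a \textit{partial isometry}. The search for a nearest Parseval frame is therefore a matrix approximation problem.

In 2016, Antezana and Chiumiento \cite{AC} solved this problem for each prescribed rank $k$ and each unitarily invariant norm. To approximate $F$, one takes a singular value decomposition, and replaces the $k$ largest singular values by $1$ and the others by $0$. If the norm comes from a strictly convex symmetric gauge function, there are no other solutions. Our purpose is to prove this theorem from first principles.

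\subsection{Main results of this paper}

We give new proofs of the following results of \cite{AC}, in their full generality.
\begin{itemize}
\item The matrix just described is a minimizer for every unitarily invariant norm (Theorem \ref{existence}).
\item In the strictly convex case, all minimizers arise in this way (Theorem \ref{uniqueness}). Their parametrization follows (Theorem \ref{param}).
\end{itemize}

The idea is to diagonalize $F+X$ rather than $F$. Let $T$ be a real-linear map which preserves singular values and fixes $F+X$. Then
$$
F-TX=\tfrac12(F-X)+\tfrac12\,T(F-X).
$$
In a strictly convex unitarily invariant norm, $TX$ is thus closer to $F$ than $X$ is, unless $TX=X$. Taking for $T$ sign changes and complex conjugation, we find that $F$ and a minimizer $X$ are real and diagonal as soon as their sum is. The same argument with $F+cX$ puts the diagonal entries in the right order. Any other unitarily invariant norm is a limit of strictly convex ones.

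\subsection{Previous related results}

Approximation by unitary matrices goes back to Fan and Hoffman \cite{FH55}. Isometries, and partial isometries having the rank of $F$, were treated by Laszkiewicz and Zi\c{e}tak \cite{LZ06}. For matrix nearness problems in general, see the survey \cite{NP26}.

In \cite{AC}, Theorem \ref{existence} is deduced from Mirsky's singular value form \cite{M60} of Lidskii's theorem, which carries the whole difficulty. The shortest complete version of this route known to us starts from Weyl's monotonicity principle, derives Lidskii's theorem as Li and Mathias do \cite{LM99}, passes to singular values by a Hermitian dilation, and ends with Ky Fan's dominance theorem. For Theorem \ref{uniqueness}, \cite{AC} uses in addition the equality case of Lidskii's theorem \cite{MRS14}, a simultaneous diagonalization theorem of Eckart and Young, and a discrete optimization lemma.

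The closest later work concerns minimizers on orbits. Massey, Rios and Stojanoff \cite{MRS18} describe even the local minimizers among square matrices with given singular values, using the equality case of Lidskii's theorem and differential geometry. In Euclidean Jordan algebras, Jeong and Sossa \cite{JS24} prove by nonsmooth analysis that a minimizer commutes with the element being approximated. In the same setting, Massey, Rios and Sossa \cite{MRS25} give a short treatment of global minimizers: they assume Lidskii's inequality, and reduce its equality case to a known commutation principle for the trace inner product.

We share with \cite{AC,MRS18} the plan of first diagonalizing a minimizer and then ordering its entries. The simplification is that both steps follow from identity \eqref{key} below, and that the inequality is obtained from them instead of being needed beforehand. The only tools left are the singular value decomposition, compactness and the triangle inequality.

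We have not seen the symmetries of $F+cX$ used in this way before. The remaining ingredients are classical. Averaging a matrix with an isometric image of itself is how the nearest Hermitian matrix is found in \cite{FH55}. For extracting the diagonal by sign changes, see \cite{B00}. For a transposition of two diagonal entries, \eqref{key} is the familiar exchange step of rearrangement inequalities. Adding a small Euclidean norm to gain strict convexity is a standard device. Finally, Lemma \ref{strict} is known (see \cite{A81,Z88}); we prove it so that nothing is hidden in a citation.

\bigskip

Section \ref{prel} fixes the notation. The theorems are stated in Section \ref{main}, translated to frames in Section \ref{frames}, and proved in Section \ref{proofs}.

\section{Preliminaries and notation}\label{prel}

We work in the space $\cM_{m,n}$ of complex $m\times n$ matrices, and put $q=\min\{m,n\}$. For $x\in\R^q$, the \textit{real diagonal} matrix $\diag(x)\in\cM_{m,n}$ has $x_j$ in position $(j,j)$ and zeros elsewhere. Block diagonal matrices are written with $\oplus$; their blocks may be rectangular or empty.

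\medskip

\noi\textbf{Singular value decomposition.} Each $F\in\cM_{m,n}$ can be factored as $F=V\Sigma W^*$, with $V,W$ unitary, $\Sigma=\diag(s_1(F),\ldots,s_q(F))$ and $s_1(F)\geq\dots\geq s_q(F)\geq0$. Any such factorization is called an \textit{SVD} of $F$. The factor $\Sigma$ depends only on $F$.

\medskip

\noi\textbf{Partial isometries.} Let $J_k=\diag(1,\ldots,1,0,\ldots,0)$, with $k$ ones. The partial isometries of rank $k$ form the compact set
$$
\cI_{m,n}^k=\{\,VJ_kW^* \,:\, V,W \text{ unitary}\,\}.
$$
If $F=V\Sigma W^*$ is an SVD and $F$ has rank $r$, then $U=VJ_rW^*$ satisfies $F=U|F|$ and $\ker U=\ker F$. It is the \textit{canonical partial isometry} of $F$.

\medskip

\noi\textbf{Unitarily invariant norms.} A norm $N$ on $\cM_{m,n}$ is \textit{unitarily invariant} if $N(VAW^*)=N(A)$ for all $A$ and all unitary $V,W$. Its \textit{symmetric gauge function} is the norm $\Phi(x)=N(\diag(x))$ on $\R^q$. By the SVD, $N(A)=\Phi(s_1(A),\ldots,s_q(A))$, and we write $N=\|\cdot\|_\Phi$. An example is the Frobenius norm $\|A\|_2=(\tr A^*A)^{1/2}$.

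A norm $N$ on a vector space is \textit{strictly convex} if $N(\theta a+(1-\theta)b)<N(a)$ whenever $a\neq b$, $N(a)=N(b)$ and $0<\theta<1$. Equivalently, its unit sphere contains no nontrivial segment.

\medskip

\noi\textbf{Symmetries.} By a \textit{symmetry} of $\cM_{m,n}$ we mean either entrywise complex conjugation, denoted by $T_0$, or a map $A\mapsto VAW^*$ with $V,W$ unitary. Symmetries are real-linear and preserve singular values. Hence they preserve $\cI_{m,n}^k$ and every unitarily invariant norm.

For $1\leq j\leq q$, let $T_j$ be the symmetry which changes the sign of the $j$th row and then of the $j$th column. It leaves the diagonal alone, while an entry in position $(i,l)$ with $i\neq l$ changes sign under $T_{\min\{i,l\}}$. Therefore
\begin{equation}\label{fixed}
A \text{ is real diagonal}\iff T_jA=A \ \text{ for } j=0,1,\ldots,q.
\end{equation}

\section{Approximation by partial isometries}\label{main}

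Fix $F\in\cM_{m,n}$, an integer $1\leq k\leq q$ and a unitarily invariant norm $\|\cdot\|_\Phi$. We consider the problem
\begin{equation}\label{problem}
\text{minimize } \|F-X\|_\Phi \ \text{ over } X\in\cI_{m,n}^k.
\end{equation}
The next three statements are Theorems 3.1, 3.3 and 3.5 in the arXiv version of \cite{AC}.

\begin{teo}\label{existence}
For every SVD $F=V\Sigma W^*$, the matrix $U_k=VJ_kW^*$ is a minimizer of \eqref{problem}.
\end{teo}

\begin{teo}[Uniqueness]\label{uniqueness}
If $\Phi$ is strictly convex, then each minimizer of \eqref{problem} equals $VJ_kW^*$ for some SVD $F=V\Sigma W^*$.
\end{teo}

The minimizers can also be read off from a single SVD.

\begin{teo}[Parametrization of minimizers]\label{param}
Let $\Phi$ be strictly convex, let $r$ be the rank of $F$, and fix an SVD $F=V\Sigma W^*$.
\begin{enumerate}
\item[i)] If $k<r$, put $\ell=\#\{j: s_j(F)>s_k(F)\}$ and $e=\#\{j: s_j(F)=s_k(F)\}$. The minimizers of \eqref{problem} are the matrices
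$$
V(I_\ell\oplus P\oplus 0)W^*,
$$
with $P$ an $e\times e$ orthogonal projection of rank $k-\ell$. There is exactly one if $s_k(F)>s_{k+1}(F)$, and there are infinitely many otherwise.
\item[ii)] If $k=r$, the only minimizer is the canonical partial isometry of $F$.
\item[iii)] If $k>r$, the minimizers are the infinitely many matrices $V(I_r\oplus S)W^*$ with $S\in\cI_{m-r,n-r}^{k-r}$.
\end{enumerate}
\end{teo}

\begin{rem}
In the arXiv version of \cite{AC}, the inequality in the definition of $\ell$ is misprinted as $s_j(F)<s_k(F)$.
\end{rem}

\section{Symmetric approximation of finite frames}\label{frames}

If $F$ and $X$ have columns $f_j$ and $x_j$, then $\sum_j\|f_j-x_j\|^2=\|F-X\|_2^2$. The gauge function of the Frobenius norm is Euclidean, hence strictly convex. So Theorems \ref{existence} and \ref{uniqueness} contain the following result \cite[Corollary 4.3]{AC}.

\begin{cor}
Let $f_1,\ldots,f_n$ be the columns of $F$. Among the Parseval frames $\{x_j\}_1^n$ for $k$-dimensional subspaces of $\C^m$, the sum $\sum_j\|f_j-x_j\|^2$ is least exactly when $x_1,\ldots,x_n$ are the columns of $VJ_kW^*$ for some SVD $F=V\Sigma W^*$.
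\end{cor}

For the further applications to unrestricted rank and to frames in a given subspace, we refer to \cite{AC}.

\section{Proofs}\label{proofs}

\subsection{Proof of Theorem \ref{existence}}

There are three steps. In the first two, $N$ is a strictly convex unitarily invariant norm on $\cM_{m,n}$, and $X$ is a minimizer of $N(F-\cdot)$ on $\cI_{m,n}^k$. The third step removes strict convexity.

\bigskip

\noi\textit{Step 1.} A minimizer inherits the symmetries of $F+cX$.

\begin{lem}\label{sym}
Let $c>0$. A symmetry $T$ which fixes $F+cX$ fixes both $F$ and $X$.
\end{lem}

\begin{proof}
Since $TF=F+cX-c\,TX$, we have
\begin{equation}\label{key}
F-TX=\frac{c}{1+c}\,(F-X)+\frac{1}{1+c}\,T(F-X).
\end{equation}
The matrices $F-X$ and $T(F-X)$ have the same norm. If they were different, strict convexity would give $N(F-TX)<N(F-X)$, which is impossible because $TX\in\cI_{m,n}^k$. So $T$ fixes $F-X$ as well as $F+cX$, and the claim follows by linearity.
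\end{proof}

\medskip

\noi\textit{Step 2.} We use the lemma first to diagonalize and then to order.

\begin{pro}\label{joint}
There is an SVD $F=V\Sigma W^*$ such that $X=VJ_kW^*$.
\end{pro}

\begin{proof}
Neither the minimality of $X$ nor the conclusion is affected if we multiply $F$ and $X$ by the same unitaries on the left and on the right. By an SVD of $F+X$, we may thus assume that $F+X$ is real diagonal. By \eqref{fixed} and Lemma \ref{sym} with $c=1$, both $F$ and $X$ are then real diagonal.

The diagonal of $X$ has $k$ entries equal to $\pm1$, and the others vanish. Changing signs of rows, and permuting rows and columns simultaneously, we arrange that $X=J_k$ and $F=\diag(a_1,\ldots,a_q)$, where
$$
a_1\geq\dots\geq a_k \qquad\text{and}\qquad a_{k+1}\geq\dots\geq a_q\geq0 .
$$
(The second condition is empty if $k=q$.)

Suppose that $k<q$ and $c=a_{k+1}-a_k>0$. Then the diagonal entries $k$ and $k+1$ of $F+cX$ are equal. Exchanging these two rows and these two columns fixes $F+cX$ but not $X$, contrary to Lemma \ref{sym}.

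Suppose that $k=q$ and $c=-a_q>0$. Then the $q$th row of $F+cX$ is zero. Changing its sign fixes $F+cX$ but not $X$, again contrary to Lemma \ref{sym}.

In either case we conclude that $a_1\geq\dots\geq a_q\geq0$, that is, $F=\Sigma$.
\end{proof}

\medskip

\noi\textit{Step 3.} Let $\|\cdot\|_\Phi$ be any unitarily invariant norm. For $\eps>0$, the unitarily invariant norm $N_\eps=\|\cdot\|_\Phi+\eps\|\cdot\|_2$ is strictly convex. Indeed, equality in the triangle inequality for $N_\eps$ forces equality for $\|\cdot\|_2$, and for nonzero matrices this makes one a positive multiple of the other.

By compactness, $N_\eps(F-\cdot)$ attains its minimum on $\cI_{m,n}^k$. By Proposition \ref{joint}, this minimum is $N_\eps(\Sigma-J_k)$. Hence
$$
N_\eps(F-U_k)=N_\eps(\Sigma-J_k)\leq N_\eps(F-Y)\qquad\text{for all } Y\in\cI_{m,n}^k .
$$
Letting $\eps\to0$ proves the theorem. \qed

\subsection{Proof of Theorem \ref{uniqueness}}

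The theorem is Proposition \ref{joint} for $N=\|\cdot\|_\Phi$, once strict convexity has been transferred from vectors to matrices.

\begin{lem}\label{strict}
If $\Phi$ is strictly convex, then so is $\|\cdot\|_\Phi$.
\end{lem}

\begin{proof}
The map $\Delta A=\diag(\re A_{11},\ldots,\re A_{qq})$ is the composition of the averages $\frac12(\mathrm{id}+T_j)$, $0\leq j\leq q$, so it does not increase $\|\cdot\|_\Phi$. We claim that
\begin{equation}\label{orth}
\|C\|_\Phi=\|C+H\|_\Phi=\|C-H\|_\Phi=1\quad\Longrightarrow\quad \re\tr(C^*H)=0 .
\end{equation}
By an SVD we may assume that $C$ is real diagonal. Then $C\pm\Delta H=\Delta(C\pm H)$ are real diagonal matrices of norm at most $1$ whose midpoint has norm $1$. Strict convexity of $\Phi$ gives $\Delta H=0$, which proves \eqref{orth}.

Now suppose that the unit sphere contains a segment $\{C+tH: -2\leq t\leq2\}$. Applying \eqref{orth} at $C+H$ and at $C$, and subtracting, we get $\tr(H^*H)=0$. Thus the segment is trivial.
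\end{proof}

\subsection{Proof of Theorem \ref{param}}

As in \cite{AC}, it only remains to list the SVDs of $F$. By Theorems \ref{existence} and \ref{uniqueness}, the minimizers are exactly the matrices $V(AJ_kB^*)W^*$, where $A,B$ are unitary and $A\Sigma B^*=\Sigma$. This equation makes $A$ commute with $\Sigma\Sigma^*$ and $B$ with $\Sigma^*\Sigma$. Comparing blocks in $A\Sigma=\Sigma B$, we see that it holds if and only if
$$
A=D_1\oplus\dots\oplus D_p\oplus R,\qquad B=D_1\oplus\dots\oplus D_p\oplus R'.
$$
Here there is one arbitrary unitary block $D_i$ for each distinct positive singular value, of size its multiplicity, and $R,R'$ are arbitrary unitaries of sizes $m-r$ and $n-r$.

Let $k\leq r$, define $\ell$ and $e$ as in $i)$, and let $D$ be the block belonging to $s_k(F)$. Then
$$
AJ_kB^*=I_\ell\oplus D(I_{k-\ell}\oplus0)D^*\oplus0 .
$$
The middle block runs through all $e\times e$ orthogonal projections of rank $k-\ell\geq1$. There is just one when $k-\ell=e$, and there are infinitely many otherwise. Since $k-\ell=e$ means that $k=r$ or $s_k(F)>s_{k+1}(F)$, we obtain $i)$ and $ii)$.

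If $k>r$, then $AJ_kB^*=I_r\oplus R(I_{k-r}\oplus0)(R')^*$, and the last block runs through the infinite set $\cI_{m-r,n-r}^{k-r}$. This is $iii)$. \qed

\begin{rem}
The same argument proves Mirsky's inequality \cite{M60},
$$
\Phi\big(s_1(F)-s_1(G),\ldots,s_q(F)-s_q(G)\big)\leq\|F-G\|_\Phi ,
$$
which was the starting point of \cite{AC}. Replace $\cI_{m,n}^k$ by the set of matrices with singular values $x_j=s_j(G)$, and $J_k$ by $\diag(x)$. Only the ordering in Step 2 changes. Arrange that $X=\diag(x)$, that $a_j\geq0$ whenever $x_j=0$, and that $a_j\geq a_{j+1}$ whenever $x_j=x_{j+1}$. Then $a_j<a_{j+1}$ is excluded by taking $c=(a_{j+1}-a_j)/(x_j-x_{j+1})$, and $a_q<0$ by taking $c=-a_q/x_q$.
\end{rem}

\end{document}
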